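\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\title{Joint Extension of Mixed States of Fermion Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Araki and Moriya determined when two states of disjoint Fermion subsystems
are restrictions of a single state, provided that one of them is pure.
We remove the purity assumption. For any two states, of finite or infinite
subsystems, we give a necessary and sufficient condition for a joint
extension to exist, and we parametrize all joint extensions.

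For any number of arbitrary states, a joint extension can exist only if the
Fisher informations of their odd parts add up to at most $1$. This
condition becomes sufficient after one term, independent of the number of
subsystems, is added. We also find the optimal factor, in terms of
transition probabilities, by which the odd parts must be reduced to
guarantee an extension. For subsystems of one mode each the problem is
solved exactly. For subsystems of two modes each it is NP-hard.
\end{abstract}

\section{Introduction and Results}

States of disjoint parts of a Fermion system need not have a common
extension, because odd elements of different parts anticommute. Following
work of Powers \cite{Po} on product states and of Moriya \cite{Mo} on two
pure states, Araki and Moriya \cite{AM} settled the question in three
situations: all the states are pure; there are two states and one is pure;
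there are two states and one is disjoint from its parity transform.
Here we treat states on which no assumption is made.

Let $\A$ be the CAR algebra generated by annihilation operators $a_k$, with
$k$ in a countable set of modes. Let $\A(I)$ be the $C^*$-subalgebra
generated by the $a_k$ with $k\in I$, and let $\Theta$ be the automorphism
$a_k\mapsto-a_k$. We write $A_\pm=\frac12(A\pm\Theta A)$, and $\A(I)_\pm$
for the even and odd parts. Throughout, $I_1,I_2,\dots$ are finitely or
infinitely many non-empty disjoint sets and $\vp_i$ is a state of
$\A(I_i)$. A \emph{joint extension} is a state of $\A(\cup_iI_i)$ whose
restriction to each $\A(I_i)$ is $\vp_i$.

For a state $\vp$ of $\A(I)$ and $t\ge0$, put
\[
 \vp_\pm=\tfrac12(\vp\pm\vp\Theta),\qquad \vp^t=\vp_++t\vp_- .
\]
We attach three numbers to $\vp$:
\begin{align}
 p(\vp)&=P(\vp,\vp\Theta)^{1/2},\\
 r(\vp)&=\min\{r\ge0:\ r\vp_+\pm\vp_-\ge0\},\\
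 \chi(\vp)&=\sup\{2\vp(X)-\vp(X^2):\ X=X^*\in\A(I)_-\}.
\end{align}
Here $P$ is the transition probability \cite{Uh}: the supremum of
$|(\Phi,\Psi)|^2$ over vectors which represent the two states in a common
representation. The number $\chi(\vp)$ is the quantum Fisher information of
$t\mapsto\vp^t$ at $t=0$. All three numbers lie in $[0,1]$. The functional
$\vp^t$ is a state exactly when $t\,r(\vp)\le1$, and then
\begin{equation}\label{scale}
 r(\vp^t)=t\,r(\vp),\qquad\chi(\vp^t)=t^2\chi(\vp).
\end{equation}
The number $\lambda(\vp)$ of \cite{AM} equals $(1-r(\vp))/(1+r(\vp))$.
Thus \cite[Theorem 4 (1)]{AM} says that, for \emph{pure} $\vp_1$, a joint
extension of $\vp_1$ and $\vp_2$ exists if and only if
\begin{equation}\label{AMcond}
 r(\vp_2)\le p(\vp_1).
\end{equation}

Our first two theorems concern a pair of states. Let $(\Hi,\pi,\Omega)$ be
the GNS triplet of $\vp_1$. Put
\[
 \M=\pi(\A(I_1)_+)',\qquad \vp_1^\perp(Y)=(\Omega,Y\Omega)\quad(Y\in\M).
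\]
Then $\M=\M_+\oplus\M_-$, where $\M_+=\pi(\A(I_1))'$ and $\M_-$ consists of
the $Y$ with $Y\pi(A)=\pi(\Theta A)Y$ for all $A\in\A(I_1)$ (see \S2). Let
$\theta$ be the automorphism of $\M$ equal to $\pm1$ on $\M_\pm$. A
\emph{channel} is a unital completely positive map. It is \emph{graded} if
it maps even elements to even ones and odd elements to odd ones.

\begin{thm}\label{T1}
Let $\vp_1$ and $\vp_2$ be arbitrary states.

{\rm(1)} The formula
\begin{equation}\label{param}
 \vp(A_1A_2)=(\Omega,\pi(A_1)\Lambda(A_2)\Omega),\qquad A_i\in\A(I_i),
\end{equation}
is an affine bijection between the joint extensions $\vp$ and the graded
channels $\Lambda:\A(I_2)\to\M$ with $\vp_1^\perp\Lambda=\vp_2$.

{\rm(2)} A joint extension exists if and only if some channel
$\Lambda:\A(I_2)\to\M$, graded or not, satisfies
$\vp_1^\perp\Lambda=\vp_2$ and $\vp_1^\perp\theta\Lambda=\vp_2\Theta$.

{\rm(3)} Let $I_1$ be finite, and let $e_\pm$ be the projections onto even
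and odd particle number. Let $\rho=\sum_{k=1}^m\mu_k|f_k\rangle\langle f_k|$
be the density matrix of $\vp_1$, with $\mu_k>0$ and $f_k$ orthonormal.
Define
\[
 \sigma_\pm(b)=\sum_{k,l}\sqrt{\mu_k\mu_l}\,(f_k,e_\pm f_l)\,b_{kl},
 \qquad b\in M_m(\mathbb C).
\]
Then the joint extensions correspond bijectively to the channels
$\Gamma:\A(I_2)\to M_m(\mathbb C)$ such that
$\vp_2=\sigma_+\Gamma+\sigma_-\Gamma\Theta$.
\end{thm}

\begin{rem}
If $\vp_1$ is pure, then $\M=\mathbb C1$ or $\M=\mathbb C1+\mathbb Cu$,
where $u$ is a self-adjoint unitary implementing $\Theta$ with
$(\Omega,u\Omega)=p(\vp_1)$. In the first case a graded channel is an even
state. In the second it is $A\mapsto\psi(A_+)1+\psi(A_-)u$ for a state
$\psi$, and the constraint reads $\psi^{p(\vp_1)}=\vp_2$. This recovers all
five parts of \cite[Theorem 4]{AM}.
\end{rem}

\begin{rem}
Compression to a GNS subspace, on which the proof rests, is a standard
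device. For even states, where existence is automatic, Fermionic couplings
have been studied through graded channels and twisted commutants in
\cite{CDF,DZZ}. For tensor products, Heinosaari and Miyadera \cite{HM}
characterize compatibility of channels in a parallel way by the conjugate
channel. In finite dimensions, $(\vp_1^\perp,\vp_1^\perp\theta)$ is a form
of Renes' dual \cite{Re} of the binary channel with outputs $\vp_1$ and
$\vp_1\Theta$. Part (2) reduces the extension problem to the comparison of
pairs of states considered by Alberti and Uhlmann \cite{AU}.
\end{rem}

The next theorem extracts numerical criteria and shows how far they can go.

\begin{thm}\label{T2}
{\rm(1)} For arbitrary $\vp_1$ and $\vp_2$, the condition
$r(\vp_2)\le p(\vp_1)$ is sufficient for a joint extension, and
$\|\vp_{2-}\|\le p(\vp_1)$ is necessary. In particular, $\vp_1$ has a joint
extension with some non-even state if and only if $p(\vp_1)>0$.

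{\rm(2)} For finite $I_1$, a joint extension can exist only if, for all
$s\ge0$,
\begin{equation}\label{lorenz}
 \|\vp_2-s\vp_2\Theta\|\le
 \|\rho^{1/2}(e_+-se_-)\rho^{1/2}\|_1+\|\rho^{1/2}(e_--se_+)\rho^{1/2}\|_1 .
\end{equation}
These inequalities are also sufficient if $I_2$ is finite, the density
matrices of $\vp_2$ and $\vp_2\Theta$ commute, and $\rho$ commutes with
$\rho^{1/2}e_+\rho^{1/2}$. (The last condition holds, for instance, when
$\rho$ is a multiple of a projection.)

{\rm(3)} Let $|I_1|=|I_2|=n$, and let $F$ be a continuous map from the
states of $\A(I_1)$ to $\mathbb R^N$, where $N<2^{n-2}-1$. Then there are
states $\vp_1,\vp_1'$ with $F(\vp_1)=F(\vp_1')$ and a state $\vp_2$ which
has a joint extension with $\vp_1$ but not with $\vp_1'$.
\end{thm}

\begin{rem}
The sufficiency in (1) was announced without proof in \cite{AM}. The
necessity contains \cite[Theorem 5]{AM}, since disjointness of the
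representations of $\vp_1$ and $\vp_1\Theta$ implies $p(\vp_1)=0$. By (3),
no criterion which, like (\ref{AMcond}), uses a bounded number of continuous
functions of $\vp_1$ can be valid for all mixed states.
\end{rem}

We turn to an arbitrary number of subsystems. Put
\[
 \chi=\sum_i\chi(\vp_i),\qquad r=\sup_ir(\vp_i),\qquad
 \Pi=\sum_i\bigl(1-p(\vp_i)^2\bigr).
\]

\begin{thm}\label{T3}
Let $\vp_1,\vp_2,\dots$ be any finite or infinite family of states.

{\rm(1)} If a joint extension exists, then $\chi\le1$.

{\rm(2)} If $\chi+r^2\le1$, then a joint extension exists.
\end{thm}

Let $t_*$ be the supremum of the $t$ for which the $\vp_i^t$ are states
having a joint extension. By (\ref{scale}), Theorem \ref{T3} gives
\begin{equation}
 \max(\chi,r^2)\le t_*^{-2}\le\chi+r^2 .
\end{equation}
So $t_*$ is always determined within a factor $\sqrt2$, and it is determined
asymptotically when $r^2/\chi\to0$. For $n$ copies of any state $\vp$ we get
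$n\chi(\vp)\le t_*^{-2}\le n\chi(\vp)+1$. Lemma \ref{Lchi} gives
$\Pi/2\le\chi\le\Pi$. Hence $t_*>0$ if and only if
$\sum_i(1-p(\vp_i))<\infty$.

In terms of transition probabilities we obtain the optimal bound. Put
\[
 h(\Pi)=1-\Pi/4\quad(0\le\Pi\le2),\qquad h(\Pi)=1/\Pi\quad(\Pi\ge2).
\]

\begin{thm}\label{T4}
{\rm(1)} For any family of states, the $\vp_i^t$ have a joint extension
whenever $t^2\le h(\Pi)$.

{\rm(2)} If all $\vp_i$ are pure and $2\le\Pi<\infty$, this condition is also
necessary.

{\rm(3)} For every $\Pi\in(0,\infty)$ and every $t$ with $h(\Pi)<t^2\le1$,
there is a finite family of pure states with this value of $\Pi$ for which
the $\vp_i^t$ have no joint extension.
\end{thm}

\begin{rem}
The conditions of Theorem \ref{T3} leave the range $1-r^2<\chi\le1$
undecided. We do not know the best function of $r$ that can replace $1-r^2$.
For $r^2\ge\frac12$ it is at most $4r^2(1-r^2)$ (see \S\ref{S53}), so the
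order of $1-r^2$ is correct as $r\to1$. Theorem \ref{T5} (2) below shows
that, unless $\mathrm P=\mathrm{NP}$, no efficiently checkable criterion
closes the gap.
\end{rem}

A state $\vp$ of a single mode is described, up to a change of phase of $a$,
by $x=2|\vp(a)|$ and $z=\vp(1-2a^*a)$, where $x^2+z^2\le1$.

\begin{thm}\label{T5}
{\rm(1)} For $n$ one-mode states with parameters $(x_i,z_i)$, regard
$x=(x_i)$ as a column vector. The following are equivalent.
\begin{itemize}
\item[\rm(i)] A joint extension exists.
\item[\rm(ii)] Some real $n\times n$ matrix $Z$ with $Z_{ii}=z_i$ satisfies
$ZZ^T+xx^T\le1$.
\item[\rm(iii)] $\sum_i(\alpha_ix_i+\beta_iz_i)\le
\Tr\,(\alpha\alpha^T+\diag(\beta)^2)^{1/2}$ for all
$\alpha,\beta\in\mathbb R^n$.
\end{itemize}

{\rm(2)} It is NP-hard to decide whether a given finite family of two-mode
states with rational density matrices has a joint extension.
\end{thm}

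\noindent\underline{\it Example}\\
Put $y_i=(1-x_i^2-z_i^2)^{1/2}$. Two one-mode states have a joint extension
if and only if
\begin{equation}\label{twomodes}
 x_1^2+x_2^2\le1\quad\text{and}\quad
 |z_1z_2|\le y_1y_2+(1-x_1^2-x_2^2)^{1/2}.
\end{equation}
This is proved in \S\ref{S42}. For $y_1=0$ it reduces to (\ref{AMcond}).

\section{The Fermion Algebra}

Let $c_k=a_k+a_k^*$ and $d_k=\ii(a_k-a_k^*)$. These are mutually
anticommuting self-adjoint unitaries, and $u_k=\ii c_kd_k=1-2a_k^*a_k$.
Their ordered products form a basis of the dense subalgebra of \emph{local}
elements, that is, elements involving finitely many modes. The tracial state
$\tau$ vanishes on all basis elements except $1$. For $A_1\in\A(I_1)$ and
$A_2\in\A(I_2)$ we have
\begin{equation}\label{comm}
 A_{2+}A_1=A_1A_{2+},\qquad A_{2-}A_1=\Theta(A_1)A_{2-}.
\end{equation}
On a single mode we write $\xi_{x,z}(A)=\tau((1+xc+zu)A)$, so that
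$(\xi_{x,z})^t=\xi_{tx,z}$.

A family has a joint extension as soon as each finite subfamily has one.
Indeed, extend the latter extensions to states of $\A(\cup_iI_i)$ and take a
weak$^*$ cluster point.

For the rest of this section, $\vp$ is a state of $\A(I)$ with GNS triplet
$(\Hi,\pi,\Omega)$. We put $p=p(\vp)$ and $\M=\pi(\A(I)_+)'$, and we fix
$v=c_k$ with $k\in I$. Since $v\A(I)_+v=\A(I)_+$, the map
$Y\mapsto\pi(v)Y\pi(v)$ is an involutive automorphism of $\M$. Since
$\A(I)_-=\A(I)_+v$, its eigenspaces are the spaces $\M_\pm$ of \S1. So this
map is $\theta$.

The finite-dimensional forms of the next lemma are known; see \cite{Uh} and
\cite[\S3.3]{Re}.

\begin{lem}\label{Lp}
{\rm(1)} $p=\max\{(\Omega,T\Omega):T=T^*\in\M_-,\ \|T\|\le1\}$.

{\rm(2)} There is a graded channel $\Lambda$ from $\A(I)$ to a one-mode
algebra such that $\vp=\xi_{\sqrt{1-p^2},\,p}\,\Lambda$.
\end{lem}

\begin{proof}
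Let $q$ be the supremum of $|(\Omega,Y\Omega)|$ over the unit ball of
$\M_-$. It is attained, by weak compactness. After multiplying by a phase and
taking the real part, we get a self-adjoint contraction $T\in\M_-$ with
$(\Omega,T\Omega)=q$.

Suppose that $\Phi$ and $\Psi$ represent $\vp$ and $\vp\Theta$ in a
representation $\pi'$. Define isometries by
$V\pi(A)\Omega=\pi'(A)\Phi$ and $W\pi(\Theta A)\Omega=\pi'(A)\Psi$. Then
$V^*W\in\M_-$ and $(\Phi,\Psi)=(\Omega,V^*W\Omega)$. Hence $p\le q$.

Conversely, let $S=(1-T^2)^{1/2}\in\M_+$, and on $\Hi\oplus\Hi$ put
\begin{equation}\label{dil}
 \hat\pi=\pi\oplus\pi\Theta,\qquad\hat\Omega=\Omega\oplus0,\qquad
 U=\begin{pmatrix}T&S\\S&-T\end{pmatrix}.
\end{equation}
Then $U$ is a self-adjoint unitary and $U\hat\pi(A)=\hat\pi(\Theta A)U$. The
vectors $\hat\Omega$ and $U\hat\Omega$ represent $\vp$ and $\vp\Theta$, and
their inner product is $q$. This proves (1).

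For (2), write
$\hat\Omega=\sqrt{(1+p)/2}\,\eta_0+\sqrt{(1-p)/2}\,\eta_1$ with unit vectors
satisfying $U\eta_0=\eta_0$ and $U\eta_1=-\eta_1$. If $p=1$, take
$\eta_1=\hat\pi(v)\eta_0$. Identify the one-mode algebra with
$M_2(\mathbb C)$ so that $u=\diag(1,-1)$ and
$c=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The
compression $\Lambda(A)_{jk}=(\eta_j,\hat\pi(A)\eta_k)$ is a graded channel,
and the coefficient vector of $\hat\Omega$ defines the state
$\xi_{\sqrt{1-p^2},\,p}$.
\end{proof}

\begin{lem}\label{Lchi}
We have
\[
 \bigl(1+\sqrt{1-r(\vp)^2}\,\bigr)(1-p)\le\chi(\vp)\le1-p^2 .
\]
If $\vp$ is pure, then $\chi(\vp)=1-p^2$.
\end{lem}

\begin{proof}
Let $X$ be odd and self-adjoint. In (\ref{dil}), $U$ anticommutes with
$\hat\pi(X)$. So
\[
 0\le\|(1-\hat\pi(X)-pU)\hat\Omega\|^2=1-p^2-2\vp(X)+\vp(X^2),
\]
which is the upper bound. If $\|X\|\le1$, testing the definition of $\chi$
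with $\vp(X)X$ gives $\chi(\vp)\ge\vp(X)^2$. Hence
$\chi(\vp)\ge\|\vp_-\|^2$. Two pure states satisfy
$\|\vp-\psi\|^2=4(1-P(\vp,\psi))$, so $\chi(\vp)=1-p^2$ for pure $\vp$.

For the lower bound we use Alberti's formula \cite{Al}: for states of a
unital $C^*$-algebra, $P(\vp,\psi)=\inf\vp(A)\psi(A^{-1})$, the infimum being
over positive invertible $A$. By density we may take $A$ local, with spectral
projections $E_k$. Write $\vp_+(E_k)=\omega_k$ and
$\vp_-(E_k)=\omega_ks_k$, where $|s_k|\le r(\vp)$. The Cauchy--Schwarz
inequality gives
\[
 \bigl(\vp(A)\,\vp\Theta(A^{-1})\bigr)^{1/2}\ge\sum_k\omega_k\sqrt{1-s_k^2}
 \ge1-\frac{\sum_k\omega_ks_k^2}{1+\sqrt{1-r(\vp)^2}} .
\]
Let $B=\sum_ks_kE_k$. Then $\vp(B_-)=\vp_-(B)=\sum_k\omega_ks_k^2$, and
\[
 \vp(B_-^2)\le\vp(B_+^2+B_-^2)=\vp_+(B^2)=\sum_k\omega_ks_k^2 .
\]
Taking $X=B_-$ shows that $\sum_k\omega_ks_k^2\le\chi(\vp)$.
\end{proof}

\section{Pair of Arbitrary States}

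\subsection{Theorem \ref{T1}}

(a) \underline{From an extension to a channel}\\
Let $\vp$ be a joint extension, with GNS triplet
$(\Hi_\vp,\pi_\vp,\Omega_\vp)$. The isometry
$V\pi(A_1)\Omega=\pi_\vp(A_1)\Omega_\vp$ intertwines $\pi$ with the
restriction of $\pi_\vp$ to $\A(I_1)$. Put $\Lambda(A_2)=V^*\pi_\vp(A_2)V$.
This is a channel, and by (\ref{comm}) it maps $\A(I_2)_\pm$ into $\M_\pm$.
Formula (\ref{param}) holds, and $A_1=1$ gives $\vp_1^\perp\Lambda=\vp_2$.

\medskip\noindent(b) \underline{From a channel to an extension}\\
Let $\Lambda$ be a graded channel with $\vp_1^\perp\Lambda=\vp_2$. By the
basis described in \S2, (\ref{param}) defines a linear functional $\vp$ on
the local elements. The operators $\Lambda(A_{2\pm})$ and $\pi(A_1)$ obey the
relations (\ref{comm}). Therefore
\begin{equation}\label{sandwich}
 \vp(A^*BA')=(\pi(A)\Omega,\Lambda(B)\pi(A')\Omega)
\end{equation}
for local $A,A'\in\A(I_1)$ and $B\in\A(I_2)$. Every local element has the
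form $C=\sum_kB_kA_k$ with local $A_k\in\A(I_1)$ and $B_k\in\A(I_2)$. By
complete positivity,
\[
 \vp(C^*C)=\sum_{k,l}(\pi(A_k)\Omega,\Lambda(B_k^*B_l)\pi(A_l)\Omega)\ge0 .
\]
So $\vp$ is a state on the algebra of each finite set of modes, and it
extends by continuity to a state of $\A(I_1\cup I_2)$. It satisfies
(\ref{param}), and hence is a joint extension. Since $\Omega$ is cyclic,
(\ref{sandwich}) shows that $\vp$ determines $\Lambda$. This proves (1).

\medskip\noindent(c) \underline{Proof of (2)}\\
A graded channel with $\vp_1^\perp\Lambda=\vp_2$ satisfies both equations.
Conversely, if a channel $\Lambda$ satisfies both, then
$\Lambda'=\frac12(\Lambda+\theta\Lambda\Theta)$ is a graded channel with
$\vp_1^\perp\Lambda'=\vp_2$.

\medskip\noindent(d) \underline{Proof of (3)}\\
Here $\A(I_1)$ is the algebra of all operators on the Fock space
$\mathcal F$. We take $\Hi=\mathcal F\otimes\mathbb C^m$ and
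$\Omega=\sum_k\sqrt{\mu_k}\,f_k\otimes\varepsilon_k$, with
$(\varepsilon_k)$ the standard basis. The even part of $\A(I_1)$ is
$\{e_+,e_-\}'$, so
\[
 \M=e_+\otimes M_m(\mathbb C)+e_-\otimes M_m(\mathbb C),\qquad
 \vp_1^\perp(e_\pm\otimes b)=\sigma_\pm(b),
\]
and $\theta$ exchanges the two summands. The graded channels are exactly the
maps $A\mapsto e_+\otimes\Gamma(A)+e_-\otimes\Gamma(\Theta A)$ with $\Gamma$
a channel. Now apply (1). \qed

\medskip
The following consequence is needed in \S5.

\begin{lem}\label{Lmono}
Suppose that states $\psi_i$ of disjoint subsystems $\A(J_i)$ have a joint
extension, and let $\Lambda_i:\A(I_i)\to\A(J_i)$ be graded channels. Then the
states $\psi_i\Lambda_i$ have a joint extension.
\end{lem}

\begin{proof}
We may assume that the family is finite and, after relabelling the modes,
that all the sets $I_i$ and $J_j$ are disjoint. Let $\psi'$ be the
restriction of a joint extension to the union of all subsystems other than
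the $i$-th. Theorem \ref{T1} (1), applied to $\psi'$ and $\psi_i$, provides a
graded channel $\Lambda$ with $\psi'^\perp\Lambda=\psi_i$. The graded channel
$\Lambda\Lambda_i$ then gives a joint extension of $\psi'$ and
$\psi_i\Lambda_i$. Repeat this for each $i$ in turn.
\end{proof}

\subsection{Theorem \ref{T2} (1) and (2)}

Let $p=p(\vp_1)$, and let $T$ attain the maximum in Lemma \ref{Lp} (1).
Suppose that $r(\vp_2)\le p$. Then $\vp_2=\psi^p$ for a state $\psi$: take
$\psi=\vp_2^{1/p}$ if $p>0$, and $\psi=\vp_2$ if $p=0$. The map
\[
 \Lambda(A)=\psi(A)\frac{1+T}2+\psi(\Theta A)\frac{1-T}2
\]
is a graded channel with $\vp_1^\perp\Lambda=\psi^p=\vp_2$. So a joint
extension exists.

Conversely, let $\Lambda$ correspond to a joint extension, and let $X$ be an
odd self-adjoint contraction. Then $\Lambda(X)$ is a self-adjoint contraction
in $\M_-$, so $\vp_2(X)\le p$ by Lemma \ref{Lp}. Thus $\|\vp_{2-}\|\le p$.
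For the last assertion of (1), note that the state $\tau((1+pc_k)\,\cdot\,)$,
$k\in I_2$, has $r=p$.

The density matrix of $\sigma_\pm$ is the transpose of the matrix of
$\rho^{1/2}e_\pm\rho^{1/2}$ in the basis $(f_k)$. So the right side of
(\ref{lorenz}) is $\|\vp_1^\perp-s\vp_1^\perp\theta\|$. Since channels are
contractions, (\ref{lorenz}) follows from Theorem \ref{T1} (2).

Under the commutation assumptions, the densities of $\vp_1^\perp$ and
$\vp_1^\perp\theta$ are simultaneously diagonal, and so are those of $\vp_2$
and $\vp_2\Theta$. Call the diagonals $(\alpha,\beta)$ and
$(\alpha',\beta')$. By Blackwell's theorem \cite{Bl}, a stochastic matrix
maps a pair of probability vectors $(\alpha,\beta)$ to $(\alpha',\beta')$ if
and only if $\|\alpha'-s\beta'\|_1\le\|\alpha-s\beta\|_1$ for all $s\ge0$.
Taking the diagonal part and then applying the transpose of this matrix
gives a channel as in Theorem \ref{T1} (2). \qed

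\subsection{Theorem \ref{T2} (3)}

Let $m=2^{n-2}$ and fix $0<z_1<\dots<z_m<1$. In each subsystem single out one
mode, with operators $c$ and $u$. Let $E_1,\dots,E_m$ be the projections onto
the occupation patterns of the other $n-1$ modes which have an even number of
particles. For a strictly positive probability vector $\mu$, let
$\vp_{1,\mu}$ and $\vp_{2,\mu}$ have the density matrices
\[
 \sum_k\mu_k\tfrac12\Bigl(1+\sqrt{1-z_k^2}\,c+z_ku\Bigr)E_k
 \quad\text{and}\quad\sum_k\mu_k\tfrac12(1+z_kc)E_k .
\]
Put $\alpha_k=(1+z_k)/2$ and $\beta_k=(1-z_k)/2$. The first matrix is
$\sum_k\mu_kQ_k$, where the $Q_k$ are orthogonal rank one projections with
$Q_ke_+Q_l=\delta_{kl}\alpha_kQ_k$. Thus the commutation assumptions of part
(2) hold. For $\vp_{1,\mu}$ and $\vp_{2,\nu}$, the inequalities
(\ref{lorenz}) read $g_\nu\le g_\mu$, where
\[
 g_\mu(s)=\sum_k\mu_k\bigl(|\alpha_k-s\beta_k|+|\beta_k-s\alpha_k|\bigr).
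\]
The slope of $g_\mu$ jumps by $2\mu_k\alpha_k$ at $s=\beta_k/\alpha_k$, so
$g_\mu$ determines $\mu$.

The vectors $\mu$ fill an open simplex of dimension $m-1>N$. By invariance of
domain there are $\mu\ne\nu$ with $F(\vp_{1,\mu})=F(\vp_{1,\nu})$. Since
$g_\mu\neq g_\nu$, we may name them so that $g_\mu\le g_\nu$ fails. Then
$\vp_{2,\mu}$ has a joint extension with $\vp_{1,\mu}$ but not with
$\vp_{1,\nu}$. \qed

\section{Subsystems of One and Two Modes}

\subsection{Theorem \ref{T5} (1)}

After changing the phases of the $a_i$, the given states are
$\xi_{x_i,z_i}$. Condition (ii) says that the $n\times(n+1)$ matrix
$R=(x\,|\,Z)$ is a contraction. We number its columns $0,\dots,n$. The proof
uses two familiar tools: the bound on expectations of anticommuting
observables (see \cite{WW}), and the treatment of linear terms by an
auxiliary generator (see, for example, \cite{LB}).

\medskip\noindent(a) \underline{(i) implies (ii)}\\
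Let $\vp$ be a joint extension and put $Z_{ij}=\vp(\ii c_id_j)$. For a unit
vector $\alpha\in\mathbb R^n$ let $c=\sum_i\alpha_ic_i$. The self-adjoint
unitaries $Y_0=c$ and $Y_j=\ii cd_j$ $(1\le j\le n)$ anticommute mutually.
Hence $\|\sum_jy_jY_j\|=|y|$ for real $y$, and so $\sum_j\vp(Y_j)^2\le1$.
This is the inequality $|R^T\alpha|^2\le1$.

\medskip\noindent(b) \underline{(ii) implies (i)}\\
It is enough to find, for each real contraction $R$, a state with
\begin{equation}\label{moments}
 \vp(c_i)=R_{i0},\qquad\vp(\ii c_id_j)=R_{ij},\qquad\vp(d_j)=0
 \qquad(1\le i,j\le n).
\end{equation}
By the singular value decomposition, $R$ is a convex combination of matrices
with orthonormal rows. So we may assume that its rows are orthonormal.

Adjoin a generator $d_0$ from a further mode. The assignment
$c_i\mapsto\ii c_id_0$, $d_j\mapsto\ii d_jd_0$ preserves the anticommutation
relations. It therefore defines a unital $*$-homomorphism $\kappa$, and
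$\kappa(\ii c_id_j)=\ii c_id_j$. The operators
$B_i=\ii c_i\sum_{j=0}^nR_{ij}d_j$ are commuting self-adjoint unitaries, so
$D=\prod_i(1+B_i)\ge0$. Expanding $D$ and keeping the terms in which the
$c$'s cancel, we find
\[
 \tau(D)=1,\qquad\tau(D\,\ii c_id_j)=R_{ij}\ \ (j\ge0),\qquad
 \tau(D\,\ii d_jd_0)=0\ \ (j\ge1).
\]
Thus $\vp(A)=\tau(D\kappa(A))$ is a state satisfying (\ref{moments}).

\medskip\noindent(c) \underline{(ii) is equivalent to (iii)}\\
The set of $(x,z)$ satisfying (ii) is a linear image of the unit ball of the
operator norm, so it is compact and convex. Its support function at
$(\alpha,\beta)$ is the trace norm of $(\alpha\,|\diag(\beta))$, which is the
right side of (iii). \qed

\subsection{Consequences of the criterion}\label{S42}

Condition (ii) forces $|x|\le1$. In that case put
\[
 G=(1-xx^T)^{1/2}=1-\frac{xx^T}{1+\sqrt{1-|x|^2}} .
\]
The inequality $ZZ^T\le G^2$ holds exactly when $Z=GK$ for a contraction
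$K$. Taking $K$ diagonal shows that
\begin{equation}\label{suff}
 |x|\le1,\qquad|z_i|\le1-\frac{x_i^2}{1+\sqrt{1-|x|^2}}\quad(1\le i\le n)
\end{equation}
is sufficient for a joint extension. Since $\Tr GK\le\Tr G$, the condition
\begin{equation}\label{nec}
 |x|\le1,\qquad\sum_iz_i\le n-1+\sqrt{1-|x|^2}
\end{equation}
is necessary.

We now prove (\ref{twomodes}). Let $n=2$ and $|x|\le1$. If some $x_i=1$, the
other is $0$, and both (\ref{suff}) and (\ref{twomodes}) hold. Otherwise the
rows $w_1,w_2$ of $G$ are non-zero. They satisfy $|w_i|^2=y_i^2+z_i^2$ and
$(w_1,w_2)=-x_1x_2$, so they form an angle $\gamma\ge\pi/2$. Define
$\delta_i\in[0,\pi/2]$ by $|w_i|\cos\delta_i=|z_i|$.

We need a contraction with columns $k_i$ such that $(w_i,k_i)=z_i$. The
columns of a contraction are projections of an orthonormal pair in
$\mathbb R^4$, and each column may be multiplied by a number in $[-1,1]$. So
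we need an orthonormal pair in $\mathbb R^4$ making angles at most $\delta_i$
with $w_i$. By the triangle inequality for angles, this requires
$\gamma-\pi/2\le\delta_1+\delta_2$. That condition also suffices, as one sees
by turning $w_1$ and $w_2$ towards each other in their plane. Taking cosines
and multiplying by $|w_1||w_2|$ turns it into
$|z_1z_2|-y_1y_2\le\det G$, which is (\ref{twomodes}).

\subsection{Theorem \ref{T5} (2)}

We reduce from the partition problem, which is NP-complete \cite{Ka}: given
positive integers $w_1,\dots,w_n$, decide whether $\sum_i\epsilon_iw_i=0$ for
some signs $\epsilon_i$. Put $N=\sum_i(w_i+1)$. By repeatedly subtracting the
largest possible square, write in polynomial time
\[
 N^2-\sum_{i\le n}(w_i^2+1)=\sum_{i=n+1}^{n'}m_i^2,\qquad m_i\in\mathbb N .
\]
Take $n'$ subsystems of two modes. In the $i$-th, let $v_i$ be the operator
$c$ of the first mode and $q_i$ the operator $u$ of the second. Define odd
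self-adjoint contractions and states by
\[
 L_i=\frac{(w_i+q_i)v_i}N\ \ (i\le n),\qquad L_i=\frac{m_iv_i}N\ \ (i>n),
 \qquad\vp_i(A)=\tau((1+L_i)A).
\]
Their density matrices are rational. With $L=\sum_iL_i$ and
$Q=\sum_{i\le n}w_iq_i$, we have
\begin{equation}\label{Lsq}
 L^2=\sum_iL_i^2=1+2Q/N^2 .
\end{equation}

Suppose that $\vp$ is a joint extension. Since
$\vp_i(L_i)=\vp_i(L_i^2)=\tau(L_i^2)$ and these numbers add up to $1$, we get
$\vp((L-1)^2)=0$. So $1$ is an eigenvalue of $L$, and by (\ref{Lsq}) $0$ is
an eigenvalue of $Q$. This gives the required signs.

Conversely, given such signs, put
\[
 E=\tfrac12\prod_{i\le n}(1+\epsilon_iq_i)
  +\tfrac12\prod_{i\le n}(1-\epsilon_iq_i).
\]
Then $E\ge0$, $E$ commutes with $L$, and $QE=0$. By (\ref{Lsq}),
$E(1+L)=\frac12E(1+L)^2\ge0$. The expansion of $E$ contains only products of
an even number of the $q_i$. Hence, apart from $1+L$, every basis monomial in
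$E(1+L)$ involves at least two subsystems. It follows that
$A\mapsto\tau(E(1+L)A)$ is a joint extension. \qed

\section{Family of Arbitrary States}

\subsection{Theorem \ref{T3} (1)}

Let $\vp$ be a joint extension. Take odd self-adjoint $X_i\in\A(I_i)$ for
finitely many $i$, and put $X=\sum_iX_i$. The $X_i$ anticommute, so
$X^2=\sum_iX_i^2$ and
\[
 0\le\vp((1-X)^2)=1-\sum_i\bigl(2\vp_i(X_i)-\vp_i(X_i^2)\bigr).
\]
Take the supremum over each $X_i$, and then over the finite sets of
indices. \qed

\subsection{Theorem \ref{T4} (1)}

Since $h$ is decreasing, we may assume that the family is finite. Put
$p_i=p(\vp_i)$ and $x_i=t\sqrt{1-p_i^2}$. Lemma \ref{Lp} (2) provides graded
channels $\Lambda_i$, and because they are graded,
$\vp_i^t=\xi_{x_i,p_i}\Lambda_i$. By Lemma \ref{Lmono} it is enough to verify
(\ref{suff}) with $z_i=p_i$.

First, $|x|^2=t^2\Pi\le\Pi h(\Pi)\le1$. Next,
\begin{equation}\label{key}
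 2t^2\le1+\sqrt{1-t^2\Pi}.
\end{equation}
This is clear if $t^2\le\frac12$. If $t^2>\frac12$, the hypothesis gives
$\Pi\le4(1-t^2)$, so that $1-t^2\Pi\ge(2t^2-1)^2$. From (\ref{key}) we
conclude that
\[
 \frac{x_i^2}{1+\sqrt{1-|x|^2}}\le\frac{1-p_i^2}2\le1-p_i ,
\]
as required. \qed

\subsection{Theorem \ref{T4} (2) and (3)}\label{S53}

If all $\vp_i$ are pure, then $\sum_i\chi(\vp_i^t)=t^2\Pi$ by (\ref{scale})
and Lemma \ref{Lchi}. So (2) follows from Theorem \ref{T3} (1).

For (3), take $n>\Pi$ copies of the pure state $\xi_{x,z}$ with
$x=\sqrt{\Pi/n}$ and $z=\sqrt{1-\Pi/n}$. This state has $p=z$, so the family
has the prescribed value of $\Pi$. Suppose that the states $\xi_{tx,z}$ have
a joint extension for arbitrarily large $n$. Then (\ref{nec}) gives
$t^2\Pi\le1$ and
\[
 n\sqrt{1-\Pi/n}-n+1\le\sqrt{1-t^2\Pi}.
\]
The left side tends to $1-\Pi/2$. For $\Pi\le2$, squaring gives
$t^2\le1-\Pi/4$. Thus $t^2\le h(\Pi)$ in all cases, contrary to the
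assumption. \qed

\medskip
The family of states $\xi_{tx,z}$ has $r=t$ and $\chi=t^2\Pi$. For
$t^2\ge\frac12$, the inequality $t^2>h(\Pi)$ holds whenever $\Pi>4(1-t^2)$.
This proves the bound $4r^2(1-r^2)$ stated after Theorem \ref{T4}.

\subsection{Theorem \ref{T3} (2)}

Assume that $\chi+r^2\le1$, and define $t>0$ by $t^2=(1+r^2)/2$. Then
$r\le t$, so the functionals $\psi_i=\vp_i^{1/t}$ are states with
$r(\psi_i)\le r/t$ and $\chi(\psi_i)=\chi(\vp_i)/t^2$. By Lemma \ref{Lchi},
\[
 1-p(\psi_i)\le\frac{\chi(\vp_i)}{t^2+t\sqrt{t^2-r^2}}
 \le\frac{\chi(\vp_i)}{2t^2-r^2}=\chi(\vp_i).
\]
Therefore
\[
 \Pi':=\sum_i\bigl(1-p(\psi_i)^2\bigr)\le2\chi\le2(1-r^2)=4(1-t^2)\le2 ,
\]
so that $t^2\le1-\Pi'/4=h(\Pi')$. By Theorem \ref{T4} (1), the states
$\psi_i^t=\vp_i$ have a joint extension. \qed

\end{document}
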